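\documentclass[aps,onecolumn,letterpaper,preprint,tightenlines,nofootinbib,amsfonts,amssymb,amsmath,eqsecnum]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tcV}{\tilde{\cV}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmT}{\mathrm{T}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\braket}[1]{\langle{#1}\rangle}

\begin{document}

\title{The Types of $\cN$-fold Supersymmetry and Quasi-solvability for Large $\cN$}
\author{Claude}
\date{Autonomous unpublished manuscript}

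\begin{abstract}
We determine the structure of all function spaces of sufficiently large finite dimension that are preserved by two noncommuting differential operators of order at most two. Neither the functions nor the coefficients are assumed to be polynomial or algebraic. Up to a change of variable, a gauge transformation, and passage to the $\cN$-fold supersymmetric partner, the operators are of Heun type with at most six additional apparent singularities, and there are three possibilities. The space lies in an exceptional polynomial subspace of bounded codimension, or it lies in a two-sector analogue of such a subspace, or the operators form an explicit pencil attached to a hypergeometric operator. All three possibilities occur, and the passage to the partner cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A linear differential operator is called \emph{quasi-solvable} if it preserves a known finite-dimensional space of functions. For a Schr\"{o}dinger operator, an invariant space $\cV$ of dimension $\cN$ is the same thing as an $\cN$-fold supersymmetry (SUSY), the supercharge being the operator of order $\cN$ with kernel $\cV$~\cite{AIS93,AST01}. Models are constructed by choosing $\cV$ and computing the linear space $\cD_{2}(\cV)$ of all operators of order at most two that preserve it. The polynomials $\cP_{d}=\braket{1,z,\dots,z^{d}}$ give type A, that is, the $\mathfrak{sl}(2)$ models~\cite{Tu88}. The other monomial spaces give types B and C~\cite{PT95,GT04,GT05}. In Ref.~\cite{Ta10}, Tanaka obtained a further type from an exceptional polynomial subspace of codimension two. He pointed out that the classification of such subspaces was open, and asked what happens in higher codimension.

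Behind these questions lies the problem of finding \emph{all} the types; see also the discussion in Ref.~\cite{GKM06}. The classifications known to us prescribe the form of the functions in advance. They cover monomial spaces~\cite{PT95,LMPZ26}, polynomial subspaces of codimension one~\cite{GKM10}, and polynomial flags of codimension two~\cite{GKM12}. Operators with polynomial eigenfunctions in all but finitely many degrees are also classified~\cite{GGM19}, but that result concerns infinite flags and not a single finite-dimensional space. Moreover, invariant spaces need not consist of polynomials. Brihaye~\cite{Br04} studied spaces of the form $\cP_{d_{1}}+\phi\,\cP_{d_{2}}$, and Dolya~\cite{Do08} found spaces of Airy, Bessel, and Kummer functions preserved by pairs of operators. The operators of unrestricted order that preserve a given space are described in Ref.~\cite{KMO00}.

Some hypothesis is needed for a classification. Every operator preserves the span of any $\cN$ of its local eigenfunctions, so one operator imposes no condition on the potential. Every three-dimensional space is preserved by eight independent nonconstant operators of order at most two~\cite{Ta12}, so $\cN$ cannot be too small. The weakest natural hypothesis is therefore that $\cN$ is large and that $\cD_{2}(\cV)$ contains two operators which do not commute.

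In this paper, we solve the problem under this hypothesis, for arbitrary analytic functions and coefficients. We prove that there is always a variable in which the leading coefficients are quartic polynomials, as they are for $\mathfrak{sl}(2)$. We also prove that $\cV$ or its SUSY partner belongs to one of three classes, and that the number and the depth of its exceptional points are bounded independently of $\cN$. The lower bound on $\cN$ is an absolute constant, which we do not compute.

The main theorem is stated in Section~\ref{sec:setup}. In Section~\ref{sec:curve}, we show that the operators are defined on an algebraic curve. Their behavior at each point of the curve is found in Section~\ref{sec:local}, and the proof is completed in Section~\ref{sec:class}. Section~\ref{sec:pot} gives the resulting potentials and examples, among them types of codimension three. The remaining questions are discussed in Section~\ref{sec:discus}.

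\section{Invariant Spaces and Their $\cN$-fold SUSY Partners}
\label{sec:setup}

Let $\cV$ be a complex vector space of dimension $\cN>2$ of meromorphic functions on a disc. We pass to a smaller disc whenever it is convenient. We write $\cD_{n}(\cV)$ for the operators of order at most $n$, with meromorphic coefficients, that preserve $\cV$. Two spaces are \emph{equivalent} if they are related by a change of variable and a gauge transformation $\cV\mapsto g\cV$.

Let $P_{\cN}$ be the monic operator of order $\cN$ with kernel $\cV$. The \emph{partner} of $\cV$ is $\cV^{+}=\ker P_{\cN}^{\rmT}$, where $\rmT$ denotes transposition. If $T$ preserves $\cV$, then $P_{\cN}T=T^{+}P_{\cN}$ for a unique operator $T^{+}$, and $(T^{+})^{\rmT}$ preserves $\cV^{+}$. This correspondence is bijective, preserves orders, and reverses products.

An \emph{exceptional condition of index $m$} at a point with local parameter $t$ is a subspace $\Lambda$, with $t^{2m}\bbC[[t]]\subset\Lambda\subset\bbC[[t]]$, whose elements have exactly the orders of vanishing
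\begin{align}
0,\,2,\,4,\dots,2m,\;2m+1,\;2m+2,\dots.
\label{eq:gaps}
\end{align}
It has codimension $m$. The point is called \emph{exceptional} if $m\geq1$. For $m=1$ the condition reads $\psi'(0)=y\psi(0)$ with a constant $y$.

\begin{theorem}
\label{th:main}
There are absolute constants $\cN_{0}$ and $m_{0}$ with the following property. Suppose that $\dim\cV\geq\cN_{0}$ and that $\cD_{2}(\cV)$ contains two noncommuting operators. Then $\cV$ or $\cV^{+}$ is equivalent to a space, again denoted by $\cV$, such that every element of $\cD_{2}(\cV)$ has rational coefficients in $z$, the coefficient of $\del^{2}$ is a polynomial of degree at most four, and one of the following holds.
\begin{enumerate}
\item[\textup{(I)}] $\cV\subset X$ and $\cD_{2}(\cV)\subset\cD_{2}(X)$, where $X$ is the subspace of some $\cP_{d}$ defined by exceptional conditions of index at most $m_{0}$ at no more than six points.
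\item[\textup{(II)}] $\cV\subset X$ and $\cD_{2}(\cV)\subset\cD_{2}(X)$, where $X$ is the subspace of some
\[
\cP_{d_{1}}+\phi\,\cP_{d_{2}},\qquad
\phi=z^{\lambda}\ (\lambda\notin\bbZ),\quad z^{l}\log z\ (l\in\bbZ_{\geq0}),\quad\text{or}\quad\rme^{z},
\]
defined by exceptional conditions of index at most $m_{0}$ at no more than two points. The conditions are imposed on each function together with its conjugates under $z^{\lambda}\mapsto cz^{\lambda}$, $\log z\mapsto\log z+c$, or $\rme^{z}\mapsto c\,\rme^{z}$.
\item[\textup{(III)}] There are polynomials $\sigma\neq0$ and $U$ of degree at most two and a constant $\gamma$ such that
\begin{align}
\cD_{2}(\cV)=\braket{1,\;L,\;zL+\gamma\sigma\del},\qquad
L=\del\,\sigma\,\del+\frac{U}{\sigma}.
\label{eq:III}
\end{align}
\end{enumerate}
\end{theorem}

In case (III), $L\psi=\lambda\psi$ is the hypergeometric equation or one of its confluent forms, and $\cV$ is spanned by generalized eigenfunctions of $L$.

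We begin with three observations. The first is that the hypothesis provides operators
\[
H_{i}=a_{i}\del^{2}+b_{i}\del+c_{i}\in\cD_{2}(\cV)\qquad(i=1,2)
\]
with $a_{1},a_{2}$ linearly independent. Suppose, on the contrary, that all the coefficients of $\del^{2}$ are proportional. Then so are the leading coefficients of all first-order elements, since their squares lie in $\cD_{2}(\cV)$. Hence $\cD_{2}(\cV)$ has the form $\braket{1,T,T^{2}}$ or $\braket{1,H}$, and it is commutative.

The second observation explains the role of the partner. Put
\begin{align}
W=a_{1}a_{2}'-a_{2}a_{1}',\qquad G=\frac{a_{1}b_{2}-a_{2}b_{1}}{W},\qquad
\Gamma=(G-1)W=a_{1}(b_{2}-a_{2}')-a_{2}(b_{1}-a_{1}').
\label{eq:G}
\end{align}
These quantities are gauge invariant. Under a change of variable, $W$ and $\Gamma$ transform as cubes of vector fields. Thus $G$ is a function, and it depends only on the pencil $\braket{H_{1},H_{2}}$. Passing to the partner replaces $b_{i}$ by $(2-\cN)a_{i}'-b_{i}$, and hence $G$ by $2-\cN-G$. \emph{We may therefore assume that $\Gamma\not\equiv0$.}

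The third observation is a bound on growth. Let $\theta=t\,\del_{t}$. An operator with Laurent or Puiseux coefficients has an expansion $T=\sum_{\mu}t^{\mu}\varphi_{\mu}(\theta)$. If its lowest term is $T^{0}=t^{-s}\varphi(\theta)$, we call $T^{0}$ the \emph{leading part} and $s$ the \emph{weight} of $T$. The operator sends a series of valuation $\alpha$ to one of valuation $\alpha-s$, unless $\varphi(\alpha)=0$. This grading is the one used for monomial spaces in Ref.~\cite{PT95}.

\begin{lemma}
\label{le:growth}
For $n<\cN$ we have $\dim\cD_{n}(\cV)\leq(n+1)(2n+1)$.
\end{lemma}
\begin{proof}
The space $\cD_{n}(\cV)$ acts faithfully on $\cV$, so it is finite dimensional. At a generic point its elements are holomorphic, and $\cV$ has the valuations $0,\dots,\cN-1$. Holomorphy gives $s\leq n$ for every weight $s$. If $s<0$, then $\varphi$ vanishes at the largest $\min(-s,\cN)$ valuations, so $s\geq-n$. There are thus at most $2n+1$ weights, and each contributes at most $n+1$ to the dimension.
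\end{proof}

We prove Theorem~\ref{th:main} by contradiction. If it fails, then for every $j$ there is a counterexample $\cV_{j}$ to the statement with $\cN_{0}=m_{0}=j$, and we may take it with $\Gamma\not\equiv0$. We fix a nonprincipal ultrafilter on the indices and omit $j$ from the notation. Until the end of Section~\ref{sec:class}, assertions are meant for almost all $j$, and \emph{bounded} means bounded independently of $j$. A \emph{word} is a noncommutative polynomial of bounded degree, with complex coefficients, in elements of $\cD_{2}(\cV)$.

Let $k$ be the ultrapower of $\bbC$. It is algebraically closed, and it is the field of constants of the ultraproduct $K$ of the fields of meromorphic functions. The words form a finitely generated $k$-algebra $R\subset K[\del]$. By Lemma~\ref{le:growth}, its elements of order at most $n$ span a space of dimension $O(n^{2})$ for \emph{every} $n$. By {\L}o\'{s}'s theorem, any finite set of equations and inequations valid in $K$ is valid for almost all $j$.

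We use three standard results.
\begin{itemize}
\item An algebra of polynomial growth without zero divisors is an Ore domain~\cite{KL00}.
\item If primitives of elements of a differential field $E$, taken in an extension with the same constants, are algebraically dependent over $E$, then a nontrivial linear combination of them with constant coefficients lies in $E$ (Ostrowski~\cite{Os46}).
\item A linear equation over $\bbC((t))$ has a basis of formal solutions in the spaces $\rme^{e(t)}t^{\alpha}\bbC((t^{1/n}))[\log t]$, where the \emph{exponential parts} $e(t)$ are polynomials in $t^{-1/n}$ without constant term~\cite{PS03}.
\end{itemize}

\section{Construction of the Underlying Algebraic Curve}
\label{sec:curve}

In this section we take $f=a_{2}/a_{1}$ as the independent variable. The \emph{symbol} of $T=a\del^{n}+\cdots$ is $\bar{T}=ap^{n}$, and $\{\bar{T}_{1},\bar{T}_{2}\}=\del_{p}\bar{T}_{1}\,\del_{f}\bar{T}_{2}-\del_{f}\bar{T}_{1}\,\del_{p}\bar{T}_{2}$. A quotient of two symbols of the same order is a function independent of the variable and of the gauge.

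\begin{proposition}
\label{pr:curve}
After a gauge transformation, the coefficients of all elements of $\cD_{2}(\cV)$ lie in a finite extension $F$ of $\bbC(f)$ which is generated by boundedly many quotients of symbols of words. The degree of $F$ over $\bbC(f)$ is bounded. So are the degrees of the generators and of the coefficients, regarded as functions on the curve of $F$.
\end{proposition}

\begin{proof}
\emph{Step 1: the symbols.} We first work with $R\subset K[\del]$. Its symbols include $a_{1}p^{2}$, $fa_{1}p^{2}$, and their bracket $2a_{1}^{2}p^{3}$. Hence $f$, $a_{1}$, and $p$ are quotients of symbols. The quotients of symbols therefore span $F[p^{\pm1}]$, where $F$ is the field generated over $k$ by all leading coefficients. Three algebraically independent symbols would give cubic growth. Thus $F$ is algebraic over $k(f)$, and in particular it is a differential field.

\emph{Step 2: the lower coefficients.} Let $E$ be a differential field with $F\subset E\subset K$. We allow $R$ to be conjugated by formal pseudodifferential operators. We say that it has \emph{depth} $i$ if, for every element of order $n$, the coefficients of $\del^{n},\dots,\del^{n-i+1}$ lie in $E$. Initially it has depth $1$.

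Suppose that it has depth $i$. Let $\delta\bar{T}$ be $p^{n-i}$ times the class in $K/E$ of the coefficient of $\del^{n-i}$ in $T$. This depends only on $\bar{T}$, since the coefficient of $\del^{n-i}$ in an element of lower order lies in $E$. The composition formula shows that $\delta$ is a derivation for both the product and the bracket. It extends, with both properties, to $F[p^{\pm1}]$. Hence
\begin{align}
\delta=\xi\,p^{-i}\del_{f}+\eta\,p^{1-i}\del_{p},\qquad
\xi,\eta\in K/E,\qquad\xi'=(i-1)\eta,
\label{eq:delta}
\end{align}
where the last relation is $\delta\{p,f\}=0$.

For $i=1$, applying $\delta$ to $\bar{H}_{1}$ and $\bar{H}_{2}$ gives $\xi\equiv G$. Taking $E=F$, we obtain $G'\in F$. From now on let $E=F(G)$. Then $\xi=0$, and a gauge transformation removes $\eta$, which gives depth $2$. For $i\geq2$, conjugation by $1+s\del^{1-i}$ adds $\{sp^{1-i},\cdot\}$ to $\delta$. By (\ref{eq:delta}), the choice $(i-1)s\equiv\xi$ removes $\delta$.

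We thus reach depth $4$ by conjugation with some $S=1+s_{1}\del^{-1}+s_{2}\del^{-2}+\cdots$. For $H=a\del^{2}+b\del+c\in\cD_{2}(\cV)$ this means that
\[
SHS^{-1}=a\del^{2}+b\del+\hat{c}+\hat{r}\,\del^{-1}+\cdots,\qquad a,b,\hat{c},\hat{r}\in E.
\]
Comparing coefficients, we find
\begin{align}
c=\hat{c}+a's_{1}+2as_{1}',\qquad\hat{r}=I',\qquad
I=a(s_{1}^{2}-s_{1}'-2s_{2})-(b-a')s_{1}.
\label{eq:dress}
\end{align}
In particular, the functions $I_{1},I_{2}$ that belong to $H_{1},H_{2}$ satisfy
\begin{align}
\Gamma s_{1}=a_{2}I_{1}-a_{1}I_{2},\qquad I_{1}',I_{2}'\in E.
\label{eq:s1}
\end{align}
These relations involve only finitely many elements of $F$, so we can return to the individual spaces $\cV$. From now on $F$ is a finite extension of $\bbC(f)$, with generators as in the proposition. It remains to prove that $G$, $I_{1}$, and $I_{2}$ lie in $F$. Their degrees are then bounded, because they are obtained successively as primitives of functions of bounded degree.

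\emph{Step 3: $I_{1},I_{2}\in E$.} Let $\Psi$ be the column formed by a basis of $\cV$. Then $H_{1}\Psi=A\Psi$ and $H_{2}\Psi=B\Psi$ with constant matrices $A,B$. Writing $H_{2}-fH_{1}=g\del+h$, we have
\begin{align}
g\Psi'=(B-fA-h)\Psi.
\label{eq:system}
\end{align}
If $g\neq0$, the two equations for $\Psi$ are equivalent to
\begin{align}
\Psi'=\Omega\Psi,\quad M\Psi=0,\qquad
\Omega=\frac{B-fA-h}{g},\quad M=a_{1}(\Omega'+\Omega^{2})+b_{1}\Omega+c_{1}-A.
\label{eq:M}
\end{align}
Suppose that $I_{1},I_{2}$ are not both in $E$. By Ostrowski's theorem, $E(I_{1},I_{2})=E_{1}(I_{0})$, where $E_{1}$ is a differential field, $I_{0}$ is transcendental over $E_{1}$, $I_{0}'\in E$, and $I_{i}\in\gamma_{i}I_{0}+E_{1}$ with constants $\gamma_{i}$ not both zero. By (\ref{eq:s1}), $s_{1}$ has degree exactly one in $I_{0}$. By (\ref{eq:dress}), $h\in a_{1}s_{1}+E$ also has degree one, and $c_{1}$ has degree at most one. If $g\neq0$, then $\det M$ has degree $2\cN$ in $I_{0}$. If $g=0$, then $\det(B-fA-h)$ has degree $\cN$. In each case the determinant must vanish, which is a contradiction. All coefficients therefore lie in $E$.

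\emph{Step 4: $G\in F$.} Suppose not. Then $G$ is transcendental over $F$. For this step only, we choose the gauge in which $h=0$. The coefficients stay in $E$, and $a_{1}H_{2}-a_{2}H_{1}=GW\del$. Let $\cK$ be the field of meromorphic functions on the disc, and let $\eps$ be a constant indeterminate. Since $G'\in F$, the substitution $G\mapsto\eps^{-1}+G$ is an embedding of differential fields $E\to\cK((\eps))$ over $F$. We keep the names $H_{i}$ for the images, so that
\begin{align}
a_{1}H_{2}-a_{2}H_{1}=(\eps^{-1}+G)W\del.
\label{eq:eps}
\end{align}

Equations (\ref{eq:M}) still have a solution with nonzero Wronskian. To see this, let $Z\subset E^{\cN}$ be the common kernel of $M_{0}=M$ and $M_{i+1}=M_{i}'+M_{i}\Omega$. It is stable under $\del-\Omega$. On solutions of $\Psi'=\Omega\Psi$, the Wronskian is a polynomial in $\Psi$ over $E$. This polynomial does not vanish identically on $Z$, because $\cV$ exists. After the embedding $\Omega=O(\eps)$, so successive integration gives a fundamental matrix over $\cK[[\eps]]$. Hence $Z\otimes\cK((\eps))$ is spanned by solutions, and a generic complex linear combination $\Psi$ of them has nonzero Wronskian.

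Let $\cV_{\eps}$ be the complex span of the components of this $\Psi$. Let $\cV_{0}\subset\cK$ be the reduction modulo $\eps$ of the lattice $\bbC((\eps))\cV_{\eps}\cap\cK[[\eps]]$. It has dimension $\cN$. If a polynomial in $H_{1},H_{2}$ over $\bbC((\eps))$ has no pole at $\eps=0$, then its reduction preserves $\cV_{0}$, and the characteristic polynomial is reduced accordingly.

By (\ref{eq:eps}), some members of the pencil have a pole in $\eps$. The coefficients of the highest pole have order at most one. They are nilpotent on $\cV_{0}$, because $A$ and $B$ are constant. A nonzero operator of this kind is equivalent to $\del$ on $\cP_{\cN-1}$. The others then lie in $\mathfrak{sl}(2)$, whose nilpotent cone contains no plane. They are therefore all proportional. After a change of basis in the pencil, (\ref{eq:eps}) shows that $H_{2}$ has no pole and that $H_{1}$ has a simple pole with residue $-(W/a_{2})\del$. We take a variable $x$ in which this residue is $\del=\del_{x}$. Then $\cV_{0}=\cP_{\cN-1}$ and
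\begin{align}
H_{1}=(\eps^{-1}+G)\del+vH_{2},\qquad v=\frac{a_{1}}{a_{2}},\qquad v'=\frac{1}{a_{2}}.
\label{eq:H1eps}
\end{align}

Write $H_{2}=D_{0}+\eps D_{1}+\cdots$, where $D_{1}$ has order at most one. For every polynomial $T$ in $\del$ and $D_{0}$, the operator $\del T$ is nilpotent on $\cV_{0}$, again because $A$ and $B$ are constant. By Burnside's theorem, $\del$ vanishes on every composition factor of $\cV_{0}$ under $\del$ and $D_{0}$. Hence $D_{0}$ preserves every $\cP_{n}$ with $n<\cN$, and
\[
D_{0}=a_{2}\del^{2}+(\beta_{1}x+\beta_{0})\del+\text{const},\qquad a_{2}\in\cP_{2}.
\]
Now $v$ is a M\"{o}bius function of $f$, and $1/a_{2}=a_{2}v'^{2}$ is the leading coefficient of $H_{2}$ in the variable $v$. So $a_{2}$ is algebraic over $\bbC(v)$. It follows that $v=\int\mathrm{d}x/a_{2}$ contains no logarithm. After rescaling $H_{2}$, translating $x$, and subtracting a multiple of $H_{2}$ from $H_{1}$, we have $(a_{2},v)=(1,x)$ or $(x^{2},-1/x)$. In both cases $x\in F$. We obtain a contradiction by showing that $G$ is a polynomial in $x$.

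If $a_{2}=1$, then $[H_{2},H_{1}]+\beta_{1}H_{1}$ has no pole. In its reduction, the coefficient of $\del^{2}$ is $2G'$ plus a polynomial. The reduction preserves $\cP_{\cN-1}$, so it has polynomial coefficients. Thus $G$ is a polynomial.

If $a_{2}=x^{2}$, put $\theta=x\del$. We add a constant to $H_{2}$ so that $D_{0}=\vartheta^{2}+\beta_{0}\del$ with $\vartheta=\theta+\alpha$. We assign the degree $l$ to $x^{l}\varphi(\theta)$ and use the following fact.
\begin{itemize}
\item[($*$)] If a word in $H_{1},H_{2}$ has the expansion $\eps^{-i}D+\cdots$ with $D\neq0$, then the component of highest degree in $D$ has degree $-i$.
\end{itemize}
To prove it, let $\cS$ be the set of pairs $(e,n)$ such that some element of $\cV_{\eps}$ begins with $\eps^{e}$ times a polynomial of degree $n$. This set has $\cN$ elements. The eigenvalues of $B$ are the numbers $(n+\alpha)^{2}$ with $(e,n)\in\cS$. They are also the eigenvalues of $D_{0}$ on $\cP_{\cN-1}$, which have multiplicity at most two. Hence each $n$ occurs at most twice in $\cS$, and some $n\geq\cN/2-1$ occurs. Since $H_{1}$ sends $(e,n)$ to $(e-1,n-1)$ for $n\geq1$, the set $\cS$ contains a segment $e-n=e_{0}$, $0\leq n\leq\cN/2-1$.

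Let $l$ be the highest degree in $D$. Then $|l|$ is at most the order of $D$, and the word sends $(e,n)$ to $(e-i,n+l)$ for all but boundedly many $n$. Apply it zero, one, and two times to a suitable point of the segment, and then descend to $n=0$ with $H_{1}$. We find that $\cS$ contains $(e_{0},0)$, $(e_{0}-i-l,0)$, and $(e_{0}-2i-2l,0)$. Hence $l=-i$, which proves ($*$).

Now consider
\[
T=[H_{2},[H_{2},H_{1}]]-2(H_{2}H_{1}+H_{1}H_{2})+H_{1}.
\]
Using $\del\vartheta=(\vartheta+1)\del$, we find that its coefficient of $\eps^{-1}$ is $-6\beta_{0}\del^{2}$. By ($*$), $\beta_{0}=0$. So $T$ has a reduction $T_{0}$. The reduction $[\vartheta^{2},T_{0}]$ of $[H_{2},T]$ has no component of degree zero, and so it vanishes by ($*$).

The map $Y\mapsto[\vartheta^{2},[\vartheta^{2},Y]]-2(\vartheta^{2}Y+Y\vartheta^{2})+Y$ annihilates every $x^{-1}\varphi(\theta)$, and the terms of $T_{0}$ that contain $D_{1}$ have order at most two. Thus only the term $G\del=u\theta$ of $H_{1}$, with $u=G/x$, contributes in order three:
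\[
T_{0}=4\bigl(\theta^{2}(u)-u\bigr)\theta^{3}+\text{lower order}.
\]
Since $T_{0}$ commutes with $\vartheta^{2}$, the function $\theta^{2}(u)-u$ is constant. Hence $u\in\braket{x^{-1},1,x}$, and $G$ is again a polynomial.
\end{proof}

\section{Local Structure of the Solvable Sectors}
\label{sec:local}

Near a point of the curve of $F$, the space $\cV$ could a priori resemble a space of polynomials in a higher power of the local parameter. The next lemma shows that the symbols would then all be functions of that power. This is impossible, because they generate $F$.

\begin{lemma}
\label{le:local}
Let $R_{0}$ be a noncommutative Ore domain of differential operators over $k((y^{1/n}))$, containing $k$, whose weights generate the group $\bbZ$. Let $H_{1},H_{2}\in R_{0}$ have order at most two, and let $H_{1}$ have positive weight. Assume one of the following:
\begin{enumerate}
\item[\textup{(a)}] $H_{1}^{0}$ has order two.
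\item[\textup{(b)}] $H_{1}^{0}$ has order one and weight $1$, and $H_{2}^{0}$ has either order two, or order one and weight $0$ or $-1$.
\end{enumerate}
Then there is a variable $\tilde{y}=y(1+o(1))$ in which the leading coefficients of all elements of $R_{0}$ lie in $k((\tilde{y}))$.
\end{lemma}

\begin{proof}
We work in the skew field of series $\sum_{\mu\geq\mu_{0}}y^{\mu}\varphi_{\mu}(\theta)$, where $n\mu\in\bbZ$, $\theta=y\del_{y}$, and $\varphi_{\mu}\in k(\theta)$. \emph{Degree} now means degree in $\theta$. The top-degree term of a commutator is given by
\begin{align}
\{y^{\alpha}\theta^{d},y^{\beta}\theta^{e}\}=(d\beta-e\alpha)\,y^{\alpha+\beta}\theta^{d+e-1}.
\label{eq:bracket}
\end{align}
Let $\cQ$ be the skew field of fractions of $R_{0}$. Its weights are exactly the integers.

\emph{Step 1: removal of the nonintegral exponents.} The leading parts of weight zero in $\cQ$, together with $0$, form a subfield of $k(\theta)$. It is not $k$, since otherwise $\cQ$ would consist of Laurent series in one element and would be commutative. It is stable under $\theta\mapsto\theta+1$, by conjugation with an element of weight $-1$. By L\"{u}roth's theorem it is generated by one rational function. The critical points of that function form a finite set stable under translation, so the function has degree one. Hence some $\Theta\in\cQ$ has leading part $\theta$.

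The \emph{level} of a term of $T$ is its exponent minus that of $T^{0}$. Let $\mu$ be the least nonintegral level that occurs in $\cQ$. Let $\mu\xi$ be the term of $\Theta$ at this level, and replace $\cQ$ by $\rme^{\xi}\cQ\rme^{-\xi}$. This changes nothing below level $\mu$, and it removes the term of $\Theta$ at level $\mu$.

Let $T\in\cQ$ now have weight $s$ and the term $T_{\mu}$ at level $\mu$. The element $[\Theta,T]+sT$ has weight at most $s-1$ and contains the term $\mu T_{\mu}$. If $T_{\mu}\neq0$, this term has a nonintegral level less than $\mu$, which is impossible. So the conjugation has removed level $\mu$ from all of $\cQ$. Equivalently, before the conjugation we had
\begin{align}
T_{\mu}=-[\xi,T^{0}]\qquad\text{for all }T\in\cQ.
\label{eq:Tmu}
\end{align}
We repeat the procedure. The conjugations converge, and in the limit only integral exponents remain.

If $\deg\xi\leq1$, the conjugation preserves degrees and acts on symbols as a change of variable tangent to the identity. The lemma therefore follows if every $\xi$ has degree at most one.

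Suppose not, and stop the procedure just before the first $\xi$ of degree $d\geq2$. Let $\mu$ be its level. The current $H_{i}$ still have degree at most two. By (\ref{eq:bracket}) and (\ref{eq:Tmu}), applied to $H_{1}$, we are in case (b) and $d=2$. Applied to $H_{2}$, they show that $H_{2}^{0}$ has order one. We write its weight as $-l$, with $l\in\{0,1\}$.

\emph{Step 2: a second grading.} Let $r>0$ be the least level at which $H_{1}$ or $H_{2}$ has a term of degree two. Then $r\leq\mu$ by (\ref{eq:Tmu}), and $r$ is an integer if $r<\mu$. Expand all rational functions at $\theta=\infty$, and give $y^{\alpha}\theta^{d}$ the \emph{grade} $rd-\alpha$. A commutator lowers the sum of the grades by at least $r$. Up to constant factors, the parts of highest grade of $H_{1}$ and $H_{2}$ are
\begin{align}
h_{1}=y^{-1}\theta\,(1+\gamma_{1}\eta),\qquad h_{2}=y^{l}\theta\,(1+\gamma_{2}\eta),\qquad
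\eta=y^{r}\theta,\quad(\gamma_{1},\gamma_{2})\neq(0,0).
\end{align}
The terms of $H_{1}$ with nonintegral exponents have grade at most $2r-\mu+1$. As long as this is so, (\ref{eq:Tmu}) shows that the next $\xi$ has grade at most $2r-\mu\leq r$. Conjugation by such a $\xi$ preserves the property. Hence \emph{all} the remaining $\xi$ have grade at most $2r-\mu$.

\emph{Step 3: the case $r=\mu$.} By (\ref{eq:Tmu}), after rescaling $\eta$ we have $\gamma_{1}=r+2$ and $\gamma_{2}=r-2l$. Then
\[
\{h_{1},h_{2}\}=(l+1)\,y^{l-1}\theta\,\Pi,\qquad
\Pi=1+(r+2-2l)\eta+2\gamma_{1}\gamma_{2}\eta^{2}.
\]
Introduce the series
\[
J=\eta\,(1+\gamma_{1}\eta)^{\frac{l-r}{l+1}}(1+\gamma_{2}\eta)^{\frac{1+r}{l+1}},\qquad
J_{*}=\Pi\,(1+\gamma_{1}\eta)^{-\frac{1}{l+1}}(1+\gamma_{2}\eta)^{-\frac{l}{l+1}}.
\]
Up to constants, their $(l+1)$th powers are $h_{1}^{l-r}h_{2}^{1+r}$ and $\{h_{1},h_{2}\}^{l+1}/(h_{1}h_{2}^{l})$.

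On the parts of highest grade, the remaining conjugations induce a continuous automorphism which preserves the bracket and multiplies each monomial by a series $1+O(\eta)$. It takes $h_{1},h_{2}$ to series with integral exponents. If $\nu\geq2$ is the denominator of $r$, it therefore takes $J$ into $\eta\,k[[\eta^{\nu}]]$ and $J_{*}$ into $k[[\eta^{\nu}]]$. Consequently $J_{*}$ is a power series in $J^{\nu}$.

On the other hand, $J=\eta-r\eta^{2}+\cdots$, and for $l=0,1$ direct expansion gives
\begin{align}
\log J_{*}&=2(\gamma_{1}\gamma_{2}+l)\eta^{2}-2(r+2-2l)(\gamma_{1}\gamma_{2}+2l)\eta^{3}+\cdots\notag\\
&=2(\gamma_{1}\gamma_{2}+l)J^{2}+2r(r^{2}-4)J^{3}+\cdots.
\end{align}
Here $\gamma_{1}\gamma_{2}+l$ equals $r(r+2)$ or $r^{2}-3$. Since $r$ is rational and not an integer, both displayed coefficients are nonzero. Thus $\nu$ divides both $2$ and $3$, a contradiction.

\emph{Step 4: the case $r<\mu$.} Now $r$ is an integer. The components of grade $2r-\mu$ of the remaining $\xi$ add up to
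\[
\bar{\xi}=\sum_{i\geq0}\xi_{i}\,y^{\mu+ir}\theta^{2+i},\qquad\xi_{0}\neq0.
\]
The conjugations add $\{\bar{\xi},h_{1}\}$ and $\{\bar{\xi},h_{2}\}$ to the components of $H_{1}$ and $H_{2}$ whose grade lies $\mu-r$ below the highest. These grades are not integers, so the components vanish in the limit. Hence both brackets have degree at most two. For $h=y^{e}\theta(1+\gamma\eta)$, this condition reads
\begin{align}
\bigl[\mu+r-3e+i(r-e)\bigr]\xi_{i+1}+\gamma\bigl[2(\mu-r-e)+i(r-e)\bigr]\xi_{i}=0\qquad(i\geq0).
\label{eq:rec}
\end{align}
It must hold for $(e,\gamma)=(-1,\gamma_{1})$ and for $(l,\gamma_{2})$.

If $\gamma_{1}=0$, then $\xi_{1}=0$ and hence $\gamma_{2}=0$, which is excluded. So $\gamma_{1}\neq0$. For $e=-1$ both square brackets are positive, so no $\xi_{i}$ vanishes. The ratio $\xi_{i+1}/\xi_{i}$ is a rational function of $i$, and it is not constant because $\mu\neq3r+1$. The recursion with $e=l$ must give the same function. Equating the zeros, we obtain
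\[
(\mu-r+1)(r-l)=(\mu-r-l)(r+1),
\]
that is, $(l+1)(2r-\mu)=0$. This is impossible, since $\mu$ is not an integer.
\end{proof}

We return to $\cV$. Let $P$ be a point of the smooth projective curve of $F$. We choose a local parameter $t$ at $P$ that is a rational function of bounded degree in the generators of $F$. A second-order element $H\in\cD_{2}(\cV)$ has a local \emph{normal gauge}, in which
\begin{align}
H=a(t)\bigl(\theta^{2}-Q(t)\bigr),\qquad\theta=t\del_{t}.
\label{eq:normal}
\end{align}
Let $-w$ be the valuation of $a$, and let $2\rho\geq0$ be the order of the pole of $Q$. The coefficient of $\del_{t}^{2}$ vanishes to order $2-w$. The space $\cV$ is annihilated by a polynomial in $H$, so we can realize it by formal solutions at $P$, compatibly with all operators over $F$.

\begin{proposition}
\label{pr:local}
Either $w+\rho\leq1$, or $(w,\rho)=(2,0)$. In the latter case, in a suitable local gauge, $\cD_{2}(\cV)$ preserves an exceptional condition $\Lambda_{P}$ of index $m\geq0$ that contains all generalized eigenfunctions of $H$. The index is bounded uniformly in $P$.
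\end{proposition}

\begin{proof}
It suffices to treat an arbitrary choice of $P$ and $H$ for each $j$. Suppose that $\kappa=w+\rho>0$.

If $\rho>0$, the two formal solutions of $H\psi=\lambda\psi$ have the form $\psi_{\pm}(t)(1+O(t^{\kappa}))$. Here $\psi_{\pm}$ is independent of $\lambda$, and the second factor is a series in $t^{1/2}$ with coefficients polynomial in $\lambda$. If $\rho=0$, the solutions are Frobenius series whose exponents are independent of $\lambda$. In either case, all generalized eigenfunctions lie in one differential module that is an extension of two modules of rank one.

Hence a subspace or a quotient of $\cV$ becomes, after a gauge transformation, an invariant space $Y\subset\bbC((t^{1/2}))$ with $\dim Y\geq\cN/2$. When $\rho=0$ we have $Y\subset\bbC((t))$. In this gauge the poles of all coefficients have bounded order. The operator $H$ has weight $\kappa$, and $H^{0}$ has order one if $\rho>0$ and order two if $\rho=0$.

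Let $\cS$ be the set of valuations of $Y$. If a word has leading part $t^{-s}\varphi(\theta)$, then $\alpha-s\in\cS$ for every $\alpha\in\cS$ that is not a root of $\varphi$.

Let $\rho>0$. Applied to $H$, this remark shows that $\cS$ is one arithmetic progression with step $\kappa$. It follows that every word has weight in $\kappa\bbZ$. Moreover, a leading part $t^{l\kappa}\varphi(\theta)$ must vanish at $|l|$ elements at one end of $\cS$, so $|l|\leq\deg\varphi$. In particular, a first-order leading part of weight $\kappa$ is proportional to $H^{0}$. Thus any element of $\cD_{2}(\cV)$ outside $\braket{1,H}$, after subtraction of an element of $\braket{1,H}$, can serve as $H_{2}$ in Lemma~\ref{le:local}(b), with $y=t^{\kappa}$.

Let $\rho=0$. Then $\cS$ consists of at most two progressions with step $\kappa$. A word whose weight is not in $\kappa\bbZ$ must exchange them, up to boundedly many elements. In that case both progressions have unbounded length, and the weight lies in $\frac{1}{2}\kappa\bbZ$.

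Now take the coefficientwise ultralimit of the expansions of the words. This is a domain $R_{0}$ of polynomial growth. It is noncommutative, because the symbol of the commutator of the pair chosen in Section~\ref{sec:setup} has bounded degree, and hence bounded valuation. Let $s\bbZ$, $s>0$, be the group generated by its weights. Lemma~\ref{le:local} applies with $y=t^{s}$. It shows that all quotients of symbols of equal order lie in $k((\tilde{y}))$. In particular $t\in k((\tilde{y}))$, and so $1\in s\bbZ$.

For $\rho>0$ we have $s=\kappa$, and hence $\kappa\leq1$. For $\rho=0$ we have $s\in\{w,w/2\}$. Thus either $w=1$, or $w=2$ and some word $T$ has a bounded odd weight.

In the last case, $\cS$ consists of two progressions with step $2$, of opposite parity and unbounded length. We normalize their first elements to be $0$ and $2m+1$. The word $T$ moves all but boundedly many of the even elements to odd ones, so $m$ is bounded. The space $\Lambda_{P}=Y+t^{2m}\bbC[[t]]$ has the valuations (\ref{eq:gaps}). It also equals $Y+t^{n}\bbC[[t]]$ for an unbounded $n$. The elements of $\cD_{2}(\cV)$ have weights bounded above, so they preserve $\Lambda_{P}$.

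Finally, $H^{0}$ is proportional to $t^{-2}\theta(\theta-2m-1)$. Hence $H-\lambda$ maps $\Lambda_{P}$ onto itself with a two-dimensional kernel, for every $\lambda$. So $\Lambda_{P}$ contains all generalized eigenfunctions.
\end{proof}

The pattern (\ref{eq:gaps}) is the one familiar from poles with trivial monodromy~\cite{DG86} and from exceptional orthogonal polynomials~\cite{GGM19}.

\section{Classification of the Invariant Spaces}
\label{sec:class}

By Proposition~\ref{pr:local}, $w\leq2$ everywhere. The coefficients of $\del^{2}$ are therefore holomorphic sections of the square of the tangent bundle. Two of them are independent, so the curve has genus zero. Thus $F=\bbC(z)$, and these coefficients are polynomials of degree at most four.

Let $\mu_{P}$ be their least order of vanishing at $P$. We call $P$ a \emph{base point} if $\mu_{P}>0$. Since two of the quartics are independent, $\sum_{P}\mu_{P}\leq3$. Every other point carries a condition $\Lambda_{P}$.

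Let $\tcV$ be the sum of the conjugates of $\cV$ under the differential Galois group over $\bbC(z)$. It is the solution space of an equation with rational coefficients, and $\cD_{2}(\cV)$ preserves it. Put $e_{P}=0$ if $\tcV$ lies in $\bbC((t))$ after a local gauge transformation at $P$. Otherwise put $e_{P}=1+\lceil r_{P}\rceil$, where $r_{P}\geq0$ is the largest degree in $1/t$ of a difference of two exponential parts of $\tcV$.

Off the base points, $e_{P}=0$. At a base point, take $H$ with $w=2-\mu_{P}$. In its normal gauge, all exponential parts have degree at most
\begin{align}
\max(\rho,-w/2)\leq\mu_{P}-1.
\label{eq:rank}
\end{align}
Hence $e_{P}\leq\mu_{P}$, and the integer $e=\sum_{P}e_{P}$ is at most $3$.

We shall also need the following bound at a base point. Take any nonzero space of the form
\[
Y=\tcV\cap\rme^{e(t)}t^{\alpha}\bbC((t^{1/n})),
\]
and gauge away its prefactor. Then \emph{every element of $\cD_{2}(\cV)$ has weight at most one}. Indeed, a second-order element has an eigenfunction $\psi\in Y$. In its normal gauge, the Riccati equation shows that $\theta\psi/\psi$ has a pole of order at most $\max(\rho,-w/2)$. Therefore $\psi^{-1}H\psi=a(\theta^{2}+2(\theta\psi/\psi)\theta)+\lambda$ has weight at most $\max(w+\rho,w/2,0)\leq1$. Elements of lower order are differences of second-order ones.

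\begin{lemma}
\label{le:count}
The section $\Gamma$ is holomorphic. It vanishes at every exceptional point, and it vanishes to order at least $2e_{P}$ at every $P$. Consequently there are at most $6-2e$ exceptional points.
\end{lemma}

\begin{proof}
For two operators of weight at most one, $a_{i}=O(t)$ and $b_{i}=O(1)$, so $\Gamma=O(t)$. This proves holomorphy at the base points.

At any other point, consider an operator of order at most two that preserves $\Lambda_{P}$. If its weight is $s>0$, its leading part vanishes at the least element of (\ref{eq:gaps}) in each residue class modulo $s$. So $s\leq2$. For $s=2$, the leading part is proportional to $\del^{2}-(2m/t)\del$. For $s=1$, it vanishes at $0,2,\dots,2m$. This is impossible if $m\geq2$, and for $m=1$ it gives a multiple of $t\del^{2}-\del$. Substituting these forms in the bilinear expression (\ref{eq:G}), we find that $\Gamma$ is holomorphic, and that it vanishes if $m\geq1$.

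Finally, let $e_{P}>0$. The section $W$ vanishes at $P$ to order at least $2\mu_{P}\geq2e_{P}$. Order $H_{1},H_{2}$ so that $f$ is finite at $P$, and write (\ref{eq:system}) for $\tcV$ in the variable $t$. If $g\neq0$, the scalar $h$ can be gauged away. The resulting system has a pole of order at most the order of vanishing of $g$. Hence $g$ vanishes to order at least $e_{P}$. In all cases, $GW=a_{1}g$ vanishes to order at least $2e_{P}$, and so does $\Gamma$.

The last assertion follows because a nonzero holomorphic section of the cube of the tangent bundle has six zeros.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If there are base points, we place at $z=\infty$ one for which $e_{P}$ is largest. Otherwise we place a nonexceptional point there. A gauge transformation with rational logarithmic derivative makes $\tcV$ holomorphic at all finite points with $e_{P}=0$. We choose it so that the conditions $\Lambda_{P}$ hold as stated, and so that $\tcV$ has least valuation $0$ at the base points among them. At such a base point $\cD_{2}(\cV)$ preserves $\bbC[[t]]$, because the weights are at most one and a leading part of weight one must vanish at the least valuation. The same reasoning will apply at $0$ and $\infty$ below.

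\emph{The case $e\leq1$.} There is only one exponential part at infinity. It is a polynomial in $z$, and we gauge it away. The elements of $\tcV$ are then entire functions of polynomial growth. For a suitable $d$, the space $z^{d}\bbC[[1/z]]$ contains $\tcV$ and is preserved. The polynomials of degree at most $d$ that satisfy all the conditions $\Lambda_{P}$ form an invariant space $X\supset\cV$. By Lemma~\ref{le:count}, this is (I).

\emph{The case $e=2$ with two points.} Let the points be $0$ and $\infty$, and gauge away the exponential part at each. The elements of $\tcV$ are then finite sums of terms $z^{\alpha}(\log z)^{i}$. One of the two points has $\mu_{P}=1$, and there some $H$ has $(w,\rho)=(1,0)$. The Frobenius form of its solutions shows that, up to a power of $z$, the elements of $\tcV$ are $p_{1}+z^{\lambda}p_{2}$ with $\lambda\notin\bbZ$, or $p_{1}+p_{2}\log z$. Here $p_{1},p_{2}$ are Laurent polynomials.

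Restrict the exponents of each $p_{i}$ to the interval between the least and the greatest that occur in $\tcV$. In the logarithmic case the interval of $p_{2}$ lies in that of $p_{1}$, because $p_{2}\in\tcV$. An operator of weight at most one can leave these intervals only through the action of its leading part on the extreme terms. These terms are spanned by extreme terms of elements of $\tcV$, so that action vanishes. After a shift of the exponents we obtain a space $\cP_{d_{1}}+\phi\,\cP_{d_{2}}$. Imposing the conditions $\Lambda_{P}$ on all conjugates gives an invariant space $X\supset\cV$. By Lemma~\ref{le:count}, this is (II).

\emph{The case $e=e_{\infty}=2$.} The terms of degree greater than one are common to all exponential parts. They form a polynomial in $z$, which we gauge away. The equation of $\tcV$ then defines a connection on a bundle $\bigoplus_{i}\mathcal{O}(n_{i})$ over the sphere, with no finite pole and with a pole of order at most two at infinity. The entry $(i,i')$ of its matrix is a polynomial of degree at most $n_{i}-n_{i'}$. So the matrix is block triangular with constant diagonal blocks, and its solutions are exponential polynomials.

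Since $\tcV$ is Galois stable and entire, it is spanned by functions $\rme^{cz}p(z)$ with $p$ a polynomial. For an operator with $w=2-\mu_{\infty}\geq-1$, the eigenvalue enters (\ref{eq:normal}) through $\lambda/a=O(z)$, which does not affect $c$. Hence at most two values of $c$ occur, and exactly two because $e_{\infty}=2$. We normalize them to $0$ and $1$. Bounding the degrees in the two sectors as before, we obtain (II) with $\phi=\rme^{z}$.

\emph{The case $e=3$.} Now $e_{P}=\mu_{P}$ for all $P$. The coefficients of $\del^{2}$ therefore span $\braket{\sigma,z\sigma}$, where $\deg\sigma=3-\mu_{\infty}\leq2$.

There is no first-order element. Its leading coefficient would be a holomorphic vector field, since the square of the element lies in $\cD_{2}(\cV)$. This field would have to vanish to order at least $e_{P}$ at each $P$, as $g$ did in Lemma~\ref{le:count}, but it has only two zeros.

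By Lemma~\ref{le:count}, there are no exceptional points, and $\Gamma$ is proportional to $W$. So $G$ is a constant $\gamma$. In a suitable gauge, $\cD_{2}(\cV)$ is spanned by $1$ and
\[
H_{1}=\del\,\sigma\,\del+u,\qquad H_{2}=zH_{1}+\gamma\sigma\del+h,
\]
where $u$ and $h$ are rational and have finite poles only at the zeros of $\sigma$.

At a base point, take $\psi$ of least valuation in one of the spaces $Y$ above, and put $\omega=\sigma\psi'/\psi$. Both quotients $H_{i}\psi/\psi$ are $O(1)$. By (\ref{eq:rank}), $\omega=O(1)$ at a finite base point and $\omega=O(z)$ at infinity. Here we apply (\ref{eq:rank}) to $H_{1}$ and to $H_{2}$, respectively. The identities
\[
u=\frac{H_{1}\psi}{\psi}-\omega'-\frac{\omega^{2}}{\sigma},\qquad
h=\frac{H_{2}\psi}{\psi}-z\frac{H_{1}\psi}{\psi}-\gamma\omega
\]
now show that $\sigma u\in\cP_{2}$ and that $h=h_{1}z+h_{0}$ with constants $h_{0},h_{1}$. With $L=H_{1}+h_{1}$ we obtain (\ref{eq:III}).

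In every case the indices of the exceptional conditions are bounded. Hence almost all $\cV_{j}$ satisfy the conclusion with $m_{0}=j$. This contradicts their choice and proves the theorem.
\end{proof}

\section{Resulting Quasi-solvable Potentials}
\label{sec:pot}

Let $H=a(z)\del^{2}+\cdots$ be a second-order element of $\cD_{2}(\cV)$, in the form given by Theorem~\ref{th:main}. The change of variable $z'(q)^{2}=2a(z)$ and a gauge transformation take $-H$ to $-\frac{1}{2}\del_{q}^{2}+V(q)$. Since $a$ is a quartic, $z(q)$ is an elliptic function or a degeneration of one. The partner has the same leading coefficient. In particular, no hyperelliptic change of variable occurs for large $\cN$. The proof also gives the potential.

\begin{corollary}
If $\cN$ is large and $a$ has four simple zeros on the sphere, none of them exceptional, then
\begin{align}
V(q)=\sum_{i=0}^{3}g_{i}\,\wp(q-\omega_{i})
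+\sum_{n=1}^{s}\frac{m_{n}(m_{n}+1)}{2}\bigl[\wp(q-q_{n})+\wp(q+q_{n})\bigr]+\mathrm{const}.
\end{align}
Here the $\omega_{i}$ are zero and the half-periods, $s\leq6$, and the $m_{n}\leq m_{0}$ are positive integers.
\end{corollary}
\begin{proof}
The potential is an even elliptic function. Proposition~\ref{pr:local} holds for every sequence of spaces with $\Gamma\not\equiv0$ and $\cN\to\infty$, and hence for all large $\cN$. At the zeros of $a$ it gives $\rho=0$, so the poles there are at most double. At any other point the exponents in $q$ are $-m$ and $m+1$, and no logarithm occurs for any energy. By the criterion of Duistermaat and Gr\"{u}nbaum~\cite{DG86}, such a pole has no residue.
\end{proof}

The following examples show that each alternative in Theorem~\ref{th:main} is needed.\\

\noindent
\textit{Example 1.} Polynomial spaces of codimension at most three.

Let $X\subset\cP_{d}$ be defined by $p'(z_{i})=y_{i}\,p(z_{i})$ at $s$ distinct points, with arbitrary constants $y_{i}$. Consider the operators
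\[
T=T_{0}+\sum_{i=1}^{s}\frac{\gamma_{i}}{z-z_{i}}(\del-y_{i}),\qquad T_{0}\in\cD_{2}(\cP_{d}).
\]
They form a space of dimension $9+s$, and they map $X$ into $\cP_{d}$. The condition at $z_{i}$ for $Tp$ involves only the $3$-jet of $p$, which ranges over a space of dimension three. Preserving it therefore imposes at most three linear equations on $T$. Hence
\begin{align}
\dim\cD_{2}(X)\geq9-2s.
\end{align}
For $s=1$ this is type B. The space of Ref.~\cite{Ta10}, with its four nonconstant operators, has $s=2$ and $y_{1}=y_{2}=1$.

For $s=3$ we obtain two independent nonconstant operators for \emph{every} choice of the $z_{i}$ and $y_{i}$. No combination of them has order one. Indeed, the leading parts found in Lemma~\ref{le:count} would force $\gamma_{i}=0$, and would give the vector field of $T_{0}$ three zeros. The two operators therefore do not commute. This yields types of $\cN$-fold SUSY of codimension three.\\

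\noindent
\textit{Example 2.} Two sectors with an exceptional point.

For $\lambda\notin\bbZ$, the type C space $\cP_{d_{1}}+z^{\lambda}\cP_{d_{2}}$ is preserved by
\[
1,\quad\theta,\quad\theta^{2},\quad z^{-1}\theta(\theta-\lambda),\quad z(\theta-d_{1})(\theta-\lambda-d_{2}),\qquad\theta=z\del.
\]
Impose $\psi'(1)=y\psi(1)$ on both sectors, and adjoin the operator $(z-1)^{-1}(\theta-y)$. The count of Example~1 leaves a space of operators of dimension at least three. It contains no first-order operator, so it is noncommutative.\\

\noindent
\textit{Example 3.} Hypergeometric pencils.

Pencils of the form (\ref{eq:III}) arise in the tridiagonalization of the hypergeometric operator~\cite{GVZ17}. Their invariant spaces include Dolya's examples~\cite{Do08} and correspond to finite hypergeometric solutions of Heun's equation~\cite{Tak10}. We give a short proof that an invariant space exists for all $\sigma$ and $U$ when $\gamma=1-n$, with $n$ a positive integer.

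Put $H_{t}=(z-t)L+\gamma\sigma\del$ and $x=(z-t)/\sigma(t)$. Then
\[
H_{t}=x\,\del_{x}\,s\,\del_{x}+\gamma s\,\del_{x}+\frac{x\,U(t+\sigma(t)x)}{s},\qquad
s=1+\sigma'(t)x+\tfrac{1}{2}\sigma''\sigma(t)x^{2}.
\]
This operator acts on $\bbC[[x]]/(x^{n})$. Give $t$ the degree $1$ and $x$ the degree $-1$. Then $H_{t}$ has degree at most $1$, so its characteristic polynomial $\chi_{t}(\lambda)$ has total degree $n$ in $(t,\lambda)$.

In the variable $z$, the coefficients of $\chi_{t}(H_{t})$ are thus polynomials in $t$ of degree at most $n$. By the Cayley--Hamilton theorem they are divisible by $(z-t)^{n}$. Hence $\chi_{t}(H_{t})=(z-t)^{n}P$ with $P$ independent of $t$. The $2n$-dimensional space $\ker P$ is preserved by the whole pencil.\\

\noindent
\textit{Example 4.} A transcendental partner.

Take $L=\del^{2}-z$ and $\psi_{n}=\mathrm{Ai}^{(n)}(z)$. Then $L\psi_{n}=n\psi_{n-1}$, and
\[
\bigl(zL+(1-\cN)\del\bigr)\psi_{n}=(n+1-\cN)\psi_{n+1}-n(n-1)\psi_{n-2}.
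\]
So $\cV=\braket{\psi_{0},\dots,\psi_{\cN-1}}$ is invariant; compare Ref.~\cite{Do08}. The partner of $L$ is $\del^{2}-z+2(\log\tau)''$. Here $\tau$ is the Wronskian of $\cV$, which is a tau function of the second Painlev\'{e} equation~\cite{Ok86}.

Suppose that $\cD_{2}(\cV^{+})$ had rational coefficients in some variable and gauge. The ratio $z$ of its two symbols would be rational in that variable, and so $(\log\tau)''$ would be algebraic in $z$. Being meromorphic in the plane, it would be rational. Then $\tau$ would be a polynomial times the exponential of a polynomial. This contradicts $\log|\tau|\sim-\frac{2}{3}\cN z^{3/2}$ as $z\to+\infty$. Thus the passage to the partner in Theorem~\ref{th:main} cannot be omitted.

\section{Discussion and Summary}
\label{sec:discus}

We have shown that two noncommuting second-order operators with a large common invariant space force an algebraic structure on the space or on its partner. The underlying curve is rational, and the symbols are those of $\mathfrak{sl}(2)$. The three classes are distinguished by the number $e\leq3$ of true singularities of the space, counted with multiplicity. The exceptional points are zeros of the single sextic $\Gamma$, and there are at most $6-2e$ of them.

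Types A, B, and $X_{2}$ belong to the first class, type C to the second, and the spaces of special functions to the third. Exceptional orthogonal polynomials exist in arbitrarily high codimension. In contrast, the exceptional subspaces $X$ needed to describe \emph{families} of quasi-solvable operators, up to the partner, have bounded codimension.

Some questions remain open. The constants $\cN_{0}$ and $m_{0}$ come from a compactness argument, and we have no numerical values for them. We have not listed the invariant subspaces of the spaces $X$, nor all parameters for which (\ref{eq:III}) has a finite-dimensional invariant space. Finally, Example~1 shows that any three conditions of index one are admissible. It would be interesting to know exactly which special configurations of higher codimension occur.

\end{document}
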